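\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fl}{\mathbb{A}}
\newcommand{\mca}{\mathcal{A}}
\newcommand{\mcu}{\mathcal{U}}
\newcommand{\mco}{\mathcal{O}}
\newcommand{\mcf}{\mathcal{F}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\init}{\operatorname{in}}
\newcommand{\im}{\operatorname{im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Cluster Structures in Mixed Grassmannians of Any Dimension and Size}
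\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fu constructed a cluster structure on the ring of $\SL_d$-invariants of $n$ vectors and covectors, for every admissible cyclic ordering of the arguments, when $d$ is odd and $n>d^2$. We remove both restrictions. The cluster variables are those Fock--Goncharov cluster variables on $n$ decorated flags that lie in the ring, and they include all the Weyl generators. If there are at least $d$ vectors or $d$ covectors, this description yields a seed only for admissible orderings. We also treat tuples of decomposable extensors of arbitrary degrees.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{History and background}

Let $V$ be a complex vector space of dimension $d\ge3$. The \emph{mixed Pl\"ucker ring}
\[
R_{a,b}(V)=\C[V^a\times(V^*)^b]^{\SL(V)}
\]
is generated by the \emph{Weyl generators}: determinants of $d$ vectors, determinants of $d$ covectors, and pairings \cite{Weyl}. Fomin and Pylyavskyy \cite{FP} conjectured that it always carries natural cluster structures. Such a structure should depend on a \emph{signature} $\sigma$, a cyclic ordering of the $n=a+b$ arguments, and we write $R_\sigma$ for the ring together with this choice. Cluster structures have been constructed
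\begin{itemize}
\item for $b=0$, by Scott \cite{Scott};
\item for $d=3$ and non-alternating $\sigma$, by Fomin and Pylyavskyy \cite{FP};
\item for $a,b\ge d$ and \emph{separated} $\sigma$ (all vectors consecutive), by Carde \cite{Carde};
\item for $d$ odd, $n>d^2$ and \emph{$d$-admissible} $\sigma$, by Fu \cite{Fu}, who also treats separated $\sigma$ with $d$ odd, $a,b\ge d-1$ and $n\ge 2d$.
\end{itemize}
Admissibility is recalled in Section~\ref{sec:sig}; it is automatic when $a\ne b$. Fu's theorem, proved with Demazure weaves, is the most general result that we know of. It leaves even $d$ open, and Fu conjectures that $n>d^2$ can be weakened to $n\ge2d$ \cite[\S4.4]{Fu}.

\subsection{Main results}

Let $\mco$ be the ring of $\SL(V)$-invariants of $n\ge 3$ decorated flags, with the cluster structure of Fock and Goncharov \cite{FG}. A vector is the first component of a decorated flag and a covector is the last, so $R_\sigma\subseteq\mco$. Throughout, a \emph{variable} is a cluster or frozen variable, a \emph{cluster} includes the frozen variables, and a set of variables is \emph{compatible} if it lies in a cluster. Frozen variables are not inverted.

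\begin{theorem}\label{thm:main}
For every $d$-admissible signature $\sigma$, the ring $R_\sigma$ is a cluster algebra. Its variables are the variables of $\mco$ that lie in $R_\sigma$, and its clusters are the maximal compatible sets of these. Every Weyl generator is a variable, up to sign.
\end{theorem}

There is no condition on the parity of $d$ or on the size of $n$. In the range of Fu's main theorem we recover Fu's structure (Corollary~\ref{cor:compare}). The structure is invariant under rotation, reversal and duality (Corollary~\ref{cor:sym}); the last two invariances were asked about in \cite[\S5.2]{Fu}.

It follows that \emph{every} ring $R_{a,b}(V)$ is a cluster algebra whose variables include the Weyl generators up to sign. Indeed, the separated signature is admissible unless $a=b<d-1$. In that case the ring is the polynomial ring in the pairings, and it does not change if we lower $d$ to $a+1$.

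One would like to drop admissibility from Theorem~\ref{thm:main} as well. This is impossible. (If $a,b<d$, then $R_\sigma$ is a polynomial ring, so the hypothesis below excludes only such rings.)

\begin{theorem}\label{thm:sharp}
Suppose that $\max(a,b)\ge d$. Some cluster of $\mco$ contains a transcendence basis of $R_\sigma$ if and only if $\sigma$ is $d$-admissible.
\end{theorem}

Fu also conjectures an extension to extensors of arbitrary degrees for $n\gg d$ \cite[\S5.3]{Fu}. We prove a version of it for decomposable extensors and upper cluster algebras.

\begin{theorem}\label{thm:ext}
Let $\sigma$ be a $d$-admissible generalized signature with $n\ge2d-2$. Then the ring $R_\sigma$ of invariants of $n$ decomposable extensors of degrees $\sigma_1,\dots,\sigma_n$ is an upper cluster algebra, with variables and clusters as in Theorem~\ref{thm:main}.
\end{theorem}

\subsection{Organization of the paper}

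Section~\ref{sec:prelim} collects the results that we quote. In Section~\ref{sec:structure} we use theorems of Cao and Li \cite{CL} to show that a single cluster of $\mco$ containing a transcendence basis of $R_\sigma$ determines the whole structure. Passing to a subring by deleting vertices of a quiver is an idea also used by Fei \cite{Fei}.

Section~\ref{sec:proof} produces such a cluster. We degenerate the $j$-th flag to a flag built from the $j$-th vector or covector and from the next flag. This is the recursion satisfied by Fu's flags \cite[\S3.1]{Fu}. The leading coefficients of a cluster under this degeneration factor into compatible variables; the mechanism is that of Qin's freezing operators \cite{Qin}. We repeat the step around the polygon, possibly many times. Admissibility makes the dependence on the flags die out.

Section~\ref{sec:beyond} establishes the properties of the structure and proves Theorem~\ref{thm:sharp}.

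\section{Preliminaries}\label{sec:prelim}

\subsection{Signatures and the mixed Pl\"ucker ring}\label{sec:sig}

Fix a volume form on $V$, put $G=\SL(V)$, and identify $\bigwedge^{d-1}V$ with $V^*$. We use the same letter for a nonzero decomposable extensor and for the subspace it represents. Thus a covector stands for its kernel.

\begin{defn}[\cite{Fu}]
A \emph{generalized signature} is an $n$-periodic sequence $\sigma=(\sigma_j)_{j\in\Z}$ in $[1,d-1]$. It is a \emph{signature} if each $\sigma_j$ is $1$ (\emph{black}) or $d-1$ (\emph{white}). It is \emph{$d$-admissible} if the sums $\sigma_1+\dots+\sigma_t$, $t\ge0$, take all values modulo $d$.
\end{defn}

For a signature with $a$ black and $b$ white entries per period, let $H_t$ be the number of black entries minus the number of white entries in $[1,t]$. Then $\sigma$ is admissible if and only if $a\ne b$ or $H_t$ takes at least $d$ values.

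Let $V^\sigma$ be the variety of tuples $\uu=(u_1,\dots,u_n)$ of decomposable extensors $u_j\in\bigwedge^{\sigma_j}V$, with indices read modulo $n$. Put $R_\sigma=\C[V^\sigma]^G$. Its fraction field is $K_\sigma=\C(V^\sigma)^G$.

\subsection{Cluster algebras}

All our seeds $\Sigma=(Q,\xx)$ come from quivers. For a mutable vertex $v$ put
\[
\Pi_v=\prod_{i\to v}x_i+\prod_{v\to i}x_i,\qquad \hat y_v=\prod_{i\to v}x_i\Big/\prod_{v\to i}x_i .
\]
The cluster algebra $\mca(\Sigma)$ is generated by all variables. The upper cluster algebra $\mcu(\Sigma)\supseteq\mca(\Sigma)$ consists of the elements that are Laurent polynomials in every cluster, with no frozen variable in a denominator. For Laurent polynomials $w_i$ free of $x_v$, substituting $x_v=\Pi_v/x_v'$ shows that
\begin{equation}\label{eq:laurent}
\textstyle\sum_i w_ix_v^i\ \text{ is Laurent in }\mu_v(\xx)\iff \Pi_v^{-i}\text{ divides }w_i\text{ for all }i<0 .
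\end{equation}

\begin{theorem}\label{thm:known}
Let $\xx$ be the cluster of a seed with exchange matrix $(b_{iv})$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item \textup{\cite{CL}} If a mutable $x_v\in\xx$ does not occur in the denominator of a variable $x$, then $x$ and $x_v$ are compatible. Pairwise compatible variables form a compatible set. Two seeds containing a set $X$ of variables are related by mutations at variables outside $X$.
\item \textup{\cite{CKLP}} Cluster monomials in the mutable variables are linearly independent over the field generated by the frozen variables.
\item \textup{\cite{FZ,DWZ}} Every mutable variable equals $\xx^{\tilde g}F(\hat y)$, where $F$ is a polynomial with constant term $1$ and the mutable part of $\tilde g$ is the $g$-vector. The $g$-vectors of a cluster are linearly independent and lie in one orthant. Mutating the initial seed at $v$ changes the $g$-vector of a cluster monomial by $g_v\mapsto-g_v$ and $g_i\mapsto g_i+\max(b_{iv},0)g_v-b_{iv}\min(g_v,0)$.
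\item \textup{\cite{DWZ}} If $g_v\ge0$ for all $v$ in a set $I$, then no nonconstant monomial of $F$ involves only the $\hat y_v$ with $v\in I$.
\item \textup{\cite[enough $g$-pairs]{CL}} Let $\zz$ be a cluster and $I$ a set of mutable vertices. There is a cluster $\xx'$, obtained from $\xx$ by mutations in $I$, such that each variable of $\zz$ has the same coordinates $(g_v)_{v\in I}$ as some monomial in $\{x'_v\}_{v\in I}$.
\end{enumerate}
\end{theorem}

Part (d) holds because $F$ is the generating function for the Euler characteristics of the Grassmannians of subrepresentations of a nilpotent representation whose socle has dimension $\max(-g_v,0)$ at $v$ \cite[Theorem~5.1 and \S9]{DWZ}. A nonzero subrepresentation supported on $I$ would meet the socle.

The next lemma is a version, for whole clusters, of Qin's theorem that freezing operators preserve localized cluster monomials \cite{Qin}.

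\begin{lemma}\label{lem:initial}
Assign integer degrees to the variables of $\xx$ so that $\deg\hat y_v\ge0$ for all mutable $v$, and put $I=\{v:\deg\hat y_v=0\}$. Let $\init(w)$ be the component of lowest degree of a Laurent polynomial $w$. For every cluster $\zz$ there is a cluster $\xx'$, obtained from $\xx$ by mutations in $I$, such that the elements $\init(z)$, $z\in\zz$, are algebraically independent Laurent monomials in $\xx'$.
\end{lemma}

\begin{proof}
A mutation in $I$ produces a homogeneous variable and does not change the degree of any $\hat y_v$. Take $\xx'$ from Theorem~\ref{thm:known}(e). By (c), under mutations in $I$ the coordinates $(g_v)_{v\in I}$ transform by a rule that involves only these coordinates. So with respect to $\xx'$, each mutable $z\in\zz$ has $g_v\ge0$ for all $v\in I$. By (d), every nonconstant monomial of its $F$-polynomial has positive degree. Hence $\init(z)=(\xx')^{\tilde g}$. These exponent vectors, together with those of the frozen variables, are linearly independent by (c).
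\end{proof}

\begin{lemma}\label{lem:rigid}
Suppose that $\mca(\Sigma)\subseteq R\subseteq\mcu(\Sigma)$ and $\mca(\Sigma')\subseteq R\subseteq\mcu(\Sigma')$. If the clusters of $\Sigma$ and $\Sigma'$ agree up to rescaling the variables, then so do all clusters of the two cluster algebras.
\end{lemma}

\begin{proof}
If $x_v$ is mutable in $\Sigma$, then $\Pi_v/x_v\in\mcu(\Sigma')$. So $x_v$ is mutable in $\Sigma'$, and $\Pi'_v$ divides $\Pi_v$ by \eqref{eq:laurent}. By symmetry the two are proportional. Thus the hypothesis is preserved by mutation.
\end{proof}

\subsection{Decorated flags}

A \emph{decorated flag} is a tuple $A=(A^1,\dots,A^{d-1})$ of nonzero decomposable extensors $A^q\in\bigwedge^qV$ with $A^1\subset\dots\subset A^{d-1}$. We set $A^0=1$. A unimodular basis $g=(g_1,\dots,g_d)$ gives the decorated flag $[g]$ with $[g]^q=g_1\wedge\dots\wedge g_q$. Decorated flags form a smooth variety $\Fl\cong G/U$, where $U$ is a maximal unipotent subgroup.

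The ring $\mco=\C[\Fl^n]^G$ is factorial and has only constant units. Its irreducible elements stay irreducible in $\C[\Fl^n]$, since $G$ is connected and has no characters. It is graded by the nonnegative degrees in the components $A_j^q$, and ``homogeneous'' refers to this grading. Setting $u_j=A_j^{\sigma_j}$ identifies $R_\sigma$ with the elements of degree $0$ in all the other components. In particular $\mco\cap K_\sigma=R_\sigma$. We write $\Phi_\uu$ for the fibre of $\Fl^n\to V^\sigma$ over $\uu$.

A triangulation $T$ of the $n$-gon gives a seed $\Sigma_T$ \cite[\S\S9--10]{FG}. Its cluster $\xx_T$ consists of the invariants
\[
x_{pqr}=A_i^p\wedge A_j^q\wedge A_l^r\qquad(p+q+r=d,\quad 0\le p,q,r<d)
\]
for the triangles $i<j<l$ of $T$. Those attached to the sides of the polygon are frozen. Arrows join only neighbouring points $(p,q,r)$ of a common triangle. At an interior point,
\begin{equation}\label{eq:hex}
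\hat y_{pqr}=\frac{x_{p-1,q+1,r}\;x_{p,q-1,r+1}\;x_{p+1,q,r-1}}{x_{p+1,q-1,r}\;x_{p,q+1,r-1}\;x_{p-1,q,r+1}},
\end{equation}
possibly after reversing all arrows, which changes no variable. The seed of a subpolygon is part of a seed of the polygon, so its compatible sets remain compatible in the polygon.

\begin{theorem}\label{thm:FG}
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item \textup{\cite{FG}} The seeds $\Sigma_T$ are mutation equivalent.
\item \textup{\cite{IOS}} Inverting the frozen variables in $\mco$ gives the ring of elements that are Laurent polynomials in every cluster.
\item \textup{\cite[Theorem~1.2]{GS}} The duality automorphism $*$ of $\mco$, which replaces each $A_j^q$ by the annihilator of $A_j^{d-q}$ under an identification $V^*\cong V$, maps clusters to clusters up to signs.
\end{enumerate}
\end{theorem}

We need (b) without inverting the frozen variables (compare \cite{FW}). For a lower triangular matrix $\beta$, let $\Delta_{q,r}(\beta)$ be its minor in rows $r+1,\dots,r+q$ and columns $1,\dots,q$.

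\begin{prop}\label{prop:ambient}
We have $\mco=\mcu(\Sigma_T)$. The variables of $\mco$ are homogeneous and prime, and no two of them are proportional.
\end{prop}

\begin{proof}
A frozen variable $f=A_j^k\wedge A_{j+1}^{d-k}$ is prime, because one flag has no nonconstant invariants. Let $T$ contain the triangle $(j-1,j,j+1)$, and fix generic $A_i$ for $i\ne j$. Choose $g$ with $[g]=A_{j+1}$ whose last $p$ vectors span $A_{j-1}^p$ for all $p$. Put $A_j=[g\beta]$ with $\beta\in\SL_d$ lower triangular. The variables of $\xx_T$ that involve $A_j$ are nonzero multiples of the minors $\Delta_{q,r}(\beta)$, and $f$ corresponds to $\Delta_{k,d-k}$.

Given values of these minors, we can solve for the entries $\beta_{q+r,q}$ in the lexicographic order of $(q,r)$. We divide only by $\Delta_{q-1,r}$, which is never $\Delta_{k,d-k}$. So $\xx_T\setminus\{f\}$ is algebraically independent modulo $f$. Hence the order of vanishing along $f$ is the least exponent of $f$ in the Laurent expansion in $\xx_T$. This least exponent is the same in every cluster, since $f$ divides no $\Pi_v$. Together with Theorem~\ref{thm:FG}(b), this gives $\mco=\mcu(\Sigma_T)$.

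The factors of a variable $x\in\xx$ are Laurent monomials in $\xx$. No $\Pi_v$ is constant, as $\mco$ has only constant units, so the exponents are nonnegative by \eqref{eq:laurent}. Thus $x$ is prime (cf.\ \cite{GLS}). Suppose that $\xx$ is homogeneous. The two terms of $\Pi_v$ then have the same degree, since otherwise $x_v$ would divide each of them. So homogeneity is preserved by mutation. The last claim follows from Theorem~\ref{thm:known}(b).
\end{proof}

\section{Cluster Structures in Mixed Grassmannians}\label{sec:structure}

\begin{defn}
A seed $\Sigma=(Q,\xx)$ of $\mco$ is \emph{adapted} to a generalized signature $\sigma$ if $\yy=\xx\cap R_\sigma$ generates the field $K_\sigma$. In that case, let $J$ be the set of mutable vertices in $\yy$ all of whose neighbours lie in $\yy$. The seed $\Sigma_\sigma$ has cluster $\yy$, the quiver induced by $Q$, and set of mutable vertices $J$.
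\end{defn}

Since $\C(\yy)$ is algebraically closed in $\C(\xx)$, a seed is adapted exactly when its cluster contains a transcendence basis of $R_\sigma$.

\begin{prop}\label{prop:face}
If $\Sigma$ is adapted, then $R_\sigma=\mcu(\Sigma_\sigma)$. The variables of $\Sigma_\sigma$ and its mutations are the variables of $\mco$ that lie in $R_\sigma$, and the clusters are the maximal compatible sets of these. In particular, they do not depend on $\Sigma$.
\end{prop}

\begin{proof}
Mutation in $J$ does not change the arrows incident to $\xx\setminus\yy$, and it produces a variable in $\mco\cap K_\sigma=R_\sigma$. So it gives another adapted seed with the same $J$, and it agrees with the mutation of $\Sigma_\sigma$.

Let $w\in R_\sigma$. Its Laurent expansion in $\xx$ involves only $\yy$. We claim that only vertices of $J$ occur in the denominator. A mutable vertex $v\in\yy\setminus J$ has a neighbour $z\notin\yy$, and $z$ occurs in just one term of $\Pi_v$. Then no nonzero multiple of $\Pi_v$ is free of $z$, and the claim follows from \eqref{eq:laurent}. Applying it to all seeds obtained by mutations in $J$ gives $R_\sigma\subseteq\mcu(\Sigma_\sigma)$.

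Conversely, write an element of $\mcu(\Sigma_\sigma)$ as a reduced fraction over $\mco$. Its expansion in $\yy$ shows that the only possible prime factors of the denominator are the $x_v$ with $v\in J$. Its expansion in $\mu_v(\yy)$ excludes $x_v$. So the element lies in $\mco\cap K_\sigma=R_\sigma$.

Finally, let $X\subseteq R_\sigma$ be compatible in $\mco$. By the claim and Theorem~\ref{thm:known}(a), the set $X\cup\{x_v:v\notin J\}$ is compatible. It therefore lies in a cluster obtained from $\xx$ by mutations in $J$. So $X$ lies in a cluster of $\mca(\Sigma_\sigma)$.
\end{proof}

It remains to prove the following.

\begin{theorem}\label{thm:adapted}
Let $\sigma$ be a $d$-admissible signature, or a $d$-admissible generalized signature with $n\ge2d-2$. Then $\mco$ has a seed adapted to $\sigma$.
\end{theorem}

\begin{example}
Let $d=4$ and $\sigma=[\bullet\bullet\bullet\bullet\bullet\,\circ]$, so that $d$ is even and $n<2d$. Put $Q_i=u_6(u_i)$, and let $P_i$ be the determinant of the four vectors other than $u_i$. The ring $R_\sigma$ is generated by these ten invariants, with the relation $\sum_i(-1)^iQ_iP_i=0$. Put $f=Q_2P_2-Q_1P_1$ and $f'=Q_4P_4-Q_5P_5$. Proposition~\ref{prop:special} below, applied to the triangulation by diagonals through the vertex $6$, gives the cluster $\{Q_1,\dots,Q_5,P_1,P_5,f,f'\}$ up to scalars. By Lemma~\ref{lem:rigid}, the exchange relations are
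\[
Q_2P_2=Q_1P_1+f,\qquad Q_3P_3=f+f',\qquad Q_4P_4=Q_5P_5+f'.
\]
\end{example}

\section{Proof of the Main Theorem}\label{sec:proof}

\subsection{Degenerating one flag}

Fix $j$ and $k\in[1,d-1]$. Let $\theta^+_{j,k}$ be the endomorphism of $\mco$ given by the substitution
\[
A_j^q\mapsto A_j^k\wedge A_{j+1}^{q-k}\qquad(k<q<d).
\]

\begin{prop}\label{prop:step}
Write $\theta=\theta^+_{j,k}$. For every compatible set $X$ there is a compatible set $X'$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item If $w\in\mco\cap\C(X)$ is homogeneous, then $\theta(w)\in\C(X')$. If $w$ is a monomial in $X$, then $\theta(w)$ is zero or, up to sign, a monomial in $X'$.
\item The elements of $X'$ have degree $0$ in $A_j^q$ for $q>k$. Suppose that $i\not\equiv j,j+1$, or that $i=j$ and $q<k$. If all elements of $X$ have degree $0$ in $A_i^q$, then so do all elements of $X'$.
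\item Let $k=\sigma_j$ and let $\uu$ be generic. Let $N\subset G$ be a unipotent subgroup fixing $u_j$ and $u_{j+1}$, acting on $\Phi_\uu$ by moving $A_j$ and $A_{j+1}$ simultaneously. If the elements of $X$ are $N$-invariant on $\Phi_\uu$, then so are those of $X'$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $m=d-k$. If $m=1$, take $X'=X$. Assume that $m\ge2$.

\smallskip\noindent\textbf{Step 1: the leading coefficient.}
Embed $\SL_m$ in $\SL_d$ as the lower right block, and let $B\subset\SL_m$ be the lower triangular subgroup. For $\beta\in\SL_m$ put $\beta_\epsilon=(\epsilon^{i-l}\beta_{il})$. Where $A_j^k\wedge A_{j+1}^{m-1}\ne0$, choose a unimodular basis $g$ with
\[
[g]^q=A_j^q\quad(q\le k),\qquad [g]^q=A_j^k\wedge A_{j+1}^{q-k}\quad(k<q<d).
\]
In a nonzero $w\in\mco$, replace $A_j$ by $[g\beta_\epsilon]$ with $\beta\in B$. The flags $[g\beta]$ are dense among those that agree with $A_j$ in degrees at most $k$. So we get a nonzero polynomial in $\epsilon$. Let $L(w)$ be its lowest nonzero coefficient.

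This coefficient does not depend on $g$. Another choice has the form $g\eta$ with $\eta$ upper unitriangular, and the flag $[g\eta\beta_\epsilon]$ depends only on the lower right block of $\eta$. So assume that $\eta\in\SL_m$. Then $\eta\beta_\epsilon=(\eta_{1/\epsilon}\beta)_\epsilon$, and $\eta_{1/\epsilon}=1+O(\epsilon)$. Gauss decomposition gives $\eta_{1/\epsilon}\beta=\beta'\eta'$, where $\eta'$ is upper unitriangular and $\beta'=\beta+O(\epsilon)$ lies in $B$. Hence $[g\eta\beta_\epsilon]=[g\beta'_\epsilon]$, and the lowest coefficient is unchanged.

The locus $A_j^k\wedge A_{j+1}^{m-1}=0$ has codimension $2$. Therefore $L(w)\in\mco\otimes\C[B]$. The map $L$ is multiplicative. If $w$ is homogeneous, of degree $e_q$ in $A_j^{k+q}$, and $\theta(w)\ne0$, then setting $\epsilon=0$ gives
\begin{equation}\label{eq:subst}
L(w)=\theta(w)\prod_{q=1}^{m-1}\Delta_{q,0}(\beta)^{e_q}.
\end{equation}

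\smallskip\noindent\textbf{Step 2: computing $L$ in a seed.}
Let $T$ contain the triangle $(j-1,j,j+1)$, with variables $x_{pqr}=\pm A_{j-1}^p\wedge A_j^q\wedge A_{j+1}^r$. Call the $x_{pqr}$ with $q>k$ \emph{high}, and call all other variables of $\xx_T$ \emph{low}. Put $\gamma_0=1$ and $\gamma_p=x_{p,k,m-p}$ for $1\le p<m$.

At a generic point we may choose $g$ so that its last $p$ vectors span $A_{j-1}^p$ for all $p\le m$. Then replacing $A_j$ by $[g\beta_\epsilon]$ fixes the low variables and sends
\begin{equation}\label{eq:high}
x_{p,k+q,r}\mapsto\pm\,\epsilon^{qr}\,\Delta_{q,r}(\beta)\,\gamma_p\qquad(q\ge1).
\end{equation}
Let $\varphi$ be this substitution at $\epsilon=1$. It is injective, by the density noted in Step~1. Give $x_{p,k+q,r}$ degree $qr$, and give the low variables degree $0$. Then $L(w)=\varphi(\init w)$.

We compute the degrees of the $\hat y_v$ from \eqref{eq:hex}. At an interior point $(p,k+q,r)$ with $q\ge1$, the numerator and the denominator both have degree $3qr-1$. At an interior point $(p,k,r)$, they have degrees $r$ and $r-1$. Every other mutable vertex has only low neighbours. So $\deg\hat y_v=1$ on the row $\gamma_1,\dots,\gamma_{m-1}$, and $\deg\hat y_v=0$ elsewhere. By Lemma~\ref{lem:initial}, there is a cluster $\xx'$, obtained by mutations off this row, in which the $\init(x)$, $x\in X$, are algebraically independent Laurent monomials.

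The row separates the mutable high vertices from the other low vertices, and it continues to do so under these mutations. So the variables of $\xx'$ at low vertices are Laurent polynomials in the low variables, and $\varphi$ fixes them. Those at high vertices are Laurent polynomials in the high variables and the $\gamma_p$, and they are homogeneous in the components of $A_{j-1}$. By \eqref{eq:high}, $\varphi$ sends each of them to a monomial in the $\gamma_p$ times a function of $\beta$. Consequently, for $x\in X$,
\[
L(x)=\pi(x)\,\omega_x(\beta),
\]
where $\pi(x)$ is a Laurent monomial in $\xx'$. Since $L(x)\in\mco\otimes\C[B]$, we have $\pi(x)\in\mco$. So its exponents are nonnegative. Let $X'\subseteq\xx'$ be the set of variables that occur in some $\pi(x)$.

\smallskip\noindent\textbf{Step 3: the three properties.}
(i) The $\init(x)$, $x\in X$, are algebraically independent and homogeneous for the grading of Step~2. So the initial form of a nonzero polynomial in $X$ is a polynomial in them. Hence $L(w)$ is a rational function of $X'$ and $\beta$ for every nonzero $w\in\mco\cap\C(X)$. Now \eqref{eq:subst} gives $\theta(w)\in\C(X')$.

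If $w$ is a monomial in $X$ and $\theta(w)\neq0$, then \eqref{eq:subst} shows that $\theta(w)$ is proportional to a monomial in $X'$. To find the constant, note that $\Delta_{q,0}=\pm\varphi(x_{m-q,k+q,0}/\gamma_{m-q})$, and that both variables here belong to $\xx'$. Since $\varphi$ is injective and fixes $\theta(w)$, equation \eqref{eq:subst} expresses $\theta(w)$ as $\pm\init(w)$ times a Laurent monomial in $\xx'$. So the constant is $\pm1$.

(ii) By its definition, $L(x)$ does not depend on $A_j^q$ for $q>k$. In each of the other components listed in (ii), it has the same degree as $x$. For $A_j^q$ with $q<k$, this is because rescaling it multiplies $g$ by a diagonal matrix that commutes with $\beta_\epsilon$. Factors of an element of degree $0$ have degree $0$.

(iii) For $\eta\in N$, replacing $(A_j,A_{j+1})$ by $(\eta A_j,\eta A_{j+1})$ allows us to replace $g$ by $\eta g$. This moves $[g\beta_\epsilon]$ by $\eta$. The point with $A_j$ replaced by $[g\beta_\epsilon]$ still lies in $\Phi_\uu$. So $L(x)$, and hence $\pi(x)$, is $N$-invariant on $\Phi_\uu$. It is nonzero there because $\uu$ is generic. Finally, on an irreducible variety, every factor of a nonzero invariant of a unipotent group is invariant.
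\end{proof}

By Theorem~\ref{thm:FG}(c), the proposition also holds for $\theta^-_{j,k}=*\circ\theta^+_{j,d-k}\circ*^{-1}$, with the inequalities $q>k$ and $q<k$ interchanged. This map substitutes the intersection $\pm A_j^k\cap A_{j+1}^{d-k+q}$ for $A_j^q$ when $q<k$. Put
\[
\theta_j=\theta^-_{j,\sigma_j}\circ\theta^+_{j,\sigma_j}.
\]
This map fixes $R_\sigma$. For black $j$ it sends $A_j^q$ to $u_j\wedge A_{j+1}^{q-1}$ when $q>1$. For white $j$ it sends $A_j^q$ to the contraction $\pm\iota_{u_j}A_{j+1}^{q+1}$ when $q<d-1$.

\subsection{Going around the polygon}

A \emph{partial flag} $E$ is a chain of subspaces that includes $0$ and $V$. Let $U_E\subset G$ be the group that preserves $E$ and acts trivially on its successive quotients. For a subspace $u$, the \emph{projection} of $E$ to $u$, in the sense of Tits \cite{Tits}, is the partial flag
\[
u\triangleright E=\{u\cap Y,\ u+Y\ :\ Y\in E\}.
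\]
Choose a basis adapted to both $u$ and $E$. Every root subgroup of $U_{u\triangleright E}$ lies in $U_{\{0,u,V\}}$ or in $U_E\cap\mathrm{Stab}(u)$, so these two groups generate $U_{u\triangleright E}$. The first one fixes every decorated flag that contains $u$.

Let $X_1$ be any cluster of $\mco$. Obtain $X_{t+1}$ from $X_t$ by applying Proposition~\ref{prop:step} and then its dual, with $j=t$ and $k=\sigma_t$. For $\uu\in V^\sigma$, put $E_n=\{0,u_n,V\}$ and $E_t=u_t\triangleright E_{t-1}$ for $t>n$.

\begin{prop}\label{prop:descent}
Let $t\ge n$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item For homogeneous $w\in\mco$ we have $\theta_{t-1}\cdots\theta_1(w)\in\C(X_t)$. If $r<t$ and $w$ is a monomial in $X_r$, then $\theta_{t-1}\cdots\theta_r(w)$ is zero or, up to sign, a monomial in $X_t$. In particular, $K_\sigma\subseteq\C(X_t)$ and $X_1\cap R_\sigma\subseteq X_t$.
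\item The elements of $X_t$ depend only on $\uu$ and $A_t$. For generic $\uu$, they are invariant under $U_{E_t}$ acting on $A_t$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (a) follows from Proposition~\ref{prop:step}(i), and the first claim of (b) from (ii). The second claim is trivial for $t=n$. Assume it for $t$, and put $N=U_{E_t}\cap\mathrm{Stab}(u_{t+1})$. On $\Phi_\uu$ the elements of $X_t$ do not depend on $A_{t+1}$, so they are invariant under $N$ acting on the pair $(A_t,A_{t+1})$. By (iii), so are the elements of $X_{t+1}$. On $\Phi_\uu$ these do not depend on $A_t$. So they are invariant under $N$ acting on $A_{t+1}$, and hence under $U_{E_{t+1}}$.
\end{proof}

\begin{lemma}\label{lem:remove}
Let $t\ge n$ and $q\ne\sigma_t$. Suppose that, for generic $\uu$, all elements of $X_t$ of positive degree in $A_t^q$ vanish on a common hypersurface of $\Phi_\uu$. Then there is at most one such element. Every function in $\C(X_t)$ that is invariant under rescaling $A_t^q$ lies in the field generated by the other elements.
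\end{lemma}

\begin{proof}
Distinct variables are coprime in $\C[\Fl^n]$, so their common zeros have codimension at least $2$ in a generic fibre. This proves the first claim. Rescaling $A_t^q$ then rescales at most one of the algebraically independent generators of $\C(X_t)$ and fixes the rest.
\end{proof}

\subsection{The role of admissibility}

Two subspaces are \emph{transversal} if their intersection is $0$ or their sum is $V$. The next lemma is needed because $E_t$ may involve the same $u_j$ many times. It also holds for $d=2$, with the same proof. The device of sliding a simple reflection along a word until it is absorbed comes from the calculus of Demazure weaves \cite{CGGS}.

\begin{lemma}\label{lem:transversal}
Suppose that $n\ge2d-2$, or that at least $d$ of $\sigma_1,\dots,\sigma_n$ equal $1$, or that at least $d$ of them equal $d-1$. Then for each $t>n$ and generic $\uu$, every member of $E_{t-1}$ is transversal to $u_t$. The dimensions of the members of $E_t$ are, modulo $d$, the sums $\sigma_{r+1}+\dots+\sigma_t$ with $n-1\le r\le t$. If $\sigma$ is admissible, then $E_t$ is a complete flag for large $t$.
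\end{lemma}

\begin{proof}
If $Y$ is transversal to $u_t$, then one of $u_t\cap Y$ and $u_t+Y$ is $0$ or $V$, and the other has dimension $\dim Y+\sigma_t$ modulo $d$. So the second claim follows from the first. The third follows from the second, as the partial sums of $\sigma$ are periodic modulo $d$.

For the first claim, it suffices to find one $\uu$ and an $n$-periodic sequence of complete flags $D_t$ such that $u_t$ is transversal to all members of $D_{t-1}$ and $D_t=u_t\triangleright D_{t-1}$. For this $\uu$ we have $E_t\subseteq D_t$. By induction on $t$, the required transversality then holds on a neighbourhood of $\uu$.

Let $C(w)\subset\mathrm{GL}_d$ be the Bruhat cell of $w\in S_d$, and let $c_k$ be the permutation $i\mapsto i-k$ modulo $d$. Suppose that $D$ and $D'$ are the flags of bases $g$ and $gc_k$. Then the $k$-dimensional member $u$ of $D'$ is transversal to all members of $D$, and $D'=u\triangleright D$. So we must show that
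\begin{equation}\label{eq:cycle}
1\in C(c_{\sigma_1})\cdots C(c_{\sigma_n}).
\end{equation}
This condition is invariant under cyclic rotation of the factors.

Suppose that $d$ of the factors equal $C(c_1)$. Write each of the others as a product of cells $C(s_i)$ of simple transpositions. We have
\[
C(s_i)C(c_1)=C(c_1)C(s_{i+1})\quad(i<d-1),\qquad C(s_{d-1})C(c_1)\supseteq C(c_1).
\]
Move all the simple factors cyclically to the right past the next chosen factor, and do this $d-1$ times. Each simple factor is absorbed along the way. So \eqref{eq:cycle} follows from $1\in C(c_1)^d$, which holds because $c_1^d=1$. The case of $d$ factors $C(c_{d-1})$ is dual.

Suppose that $n\ge2d-2$. Since $1\in C(w_0)^2$, it suffices to show that a product of at least $d-1$ of our factors contains $C(w_0)$. The set $C(w)C(s_i)$ contains the cell of the longer of $w$ and $ws_i$, and a reduced word for $c_k$ contains every $s_i$. So start from the identity permutation, and let each letter $s_i$ swap the entries in positions $i,i+1$ if they are increasing. We must show that $d-1$ words, each containing all the letters, lead to $w_0$.

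As is usual for sorting networks, fix $p$ and mark the entries $1,\dots,p$. Let $r_i(t)$ be the $i$-th marked position from the right after $t$ words. These positions never decrease. We claim that
\[
r_i(t)\ge\min(p-2i+2+t,\ d-i+1).
\]
This is clear for $t=0$. In the inductive step we may assume that $r_i(t)=p-2i+2+t\le d-i$. The bound for $r_{i-1}(t)$ shows that position $r_i(t)+1$ is unmarked, so the next word increases $r_i$. This proves the claim. At $t=d-1$ it says that the entries $1,\dots,p$ occupy the last $p$ positions. As $p$ is arbitrary, the permutation is $w_0$.
\end{proof}

\begin{lemma}\label{lem:borel}
Let $\sigma$ be as in Theorem~\ref{thm:adapted}. There is a $t\ge n$ such that, for generic $\uu$, the group generated by $U_{E_t}$ and the stabilizer of $\uu$ contains a maximal unipotent subgroup of $G$.
\end{lemma}

\begin{proof}
If Lemma~\ref{lem:transversal} applies, then $E_t$ is complete for large $t$. Otherwise $\sigma$ is a signature with $a,b<d$, and by duality we may assume that $a\ge b$. Let $V'$ be the span of the vectors, so that $\dim V'=a\ge2$. It has a complement $V''$ on which all the covectors vanish, and $\SL(V'')$ stabilizes $\uu$.

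Restricting the covectors to $V'$ gives a generic configuration in $V'$. Its partial flags are $\{Y\cap V':Y\in E_t\}$. The signature is $a$-admissible and has $a$ black entries, so Lemma~\ref{lem:transversal} applies in $V'$. Hence these flags are complete for large $t$.

By $d$-admissibility, there are arbitrarily large $r<t$ with $H_r<H_i<H_t=H_r+a$ for $r<i<t$. Start from $0\in E_r$. At each step $i\in(r,t]$, add $u_i$ if it is a vector, and intersect with $u_i$ if it is a covector. We obtain members of $E_i$ contained in $V'$. By transversality in $V'$, they have dimension $H_i-H_r$. So $V'\in E_t$, and $E_t$ contains a complete flag of $V'$. The group $U_{E_t}$ and a maximal unipotent subgroup of $\SL(V'')$ then generate the required subgroup.
\end{proof}

\subsection{The Weyl generators}

\begin{lemma}\label{lem:weyl}
Every Weyl generator is a variable of $\mco$, up to sign.
\end{lemma}

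\begin{proof}
A pairing $A_i^1\wedge A_j^{d-1}$ belongs, up to sign, to $\xx_T$ for any $T$ containing the edge $ij$. For a determinant of vectors, we may pass to a subpolygon and assume that $n=d$. Put
\[
w_j=A_1^1\wedge\dots\wedge A_{j-1}^1\wedge A_j^{d-j+1}\qquad(2\le j\le d).
\]
Each $w_j$ is irreducible, because the centre of $G$ would act nontrivially on a proper factor. Now $w_2$ is a variable, and $\theta^+_{j,1}(w_j)=w_{j+1}$. By Proposition~\ref{prop:step}(i) and induction, $w_d$ is a variable up to sign. For determinants of covectors, apply $*$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:adapted}]
Take $t$ from Lemma~\ref{lem:borel}, put $k=\sigma_t$, and let $\uu$ be generic. On $\Phi_\uu$, an element $x\in X_t$ is a function of $A_t$ alone. The flag $A_t$ ranges over the product of the decorated flag varieties of $u_t$ and $V/u_t$. The function $x$ is invariant under $U_{E_t}$ by Proposition~\ref{prop:descent}, and under the stabilizer of $\uu$ because it is $G$-invariant. So it is a highest weight vector for $\SL_k\times\SL_{d-k}$.

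By the Borel--Weil theorem, $x$ is therefore proportional on $\Phi_\uu$ to $\prod_{q\ne k}\mu_q^{e_q}$. Here $e_q$ is the degree of $x$ in $A_t^q$, and $\mu_q$ is the highest weight vector that is linear in $A_t^q$. Thus Lemma~\ref{lem:remove} applies to every $q\ne k$, with the hypersurface $\mu_q=0$. Since $K_\sigma\subseteq\C(X_t)$, we conclude that $K_\sigma=\C(X_t\cap R_\sigma)$. Any seed containing $X_t$ is adapted.
\end{proof}

The proof is constructive. A cluster of $R_\sigma$ is obtained from $\xx_T$ by repeatedly taking leading coefficients and factoring them, and finally discarding the factors that are not in $R_\sigma$.

\begin{proof}[Proofs of Theorems~\ref{thm:main} and~\ref{thm:ext}]
Theorem~\ref{thm:adapted} and Proposition~\ref{prop:face} give $R_\sigma=\mcu(\Sigma_\sigma)$ and the description of the variables and clusters. This proves Theorem~\ref{thm:ext}. If $\sigma$ is a signature, then $\mca(\Sigma_\sigma)\subseteq R_\sigma$ contains the Weyl generators by Lemma~\ref{lem:weyl}. Hence $\mca(\Sigma_\sigma)=R_\sigma$.
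\end{proof}

\section{Beyond the Main Theorem}\label{sec:beyond}

\subsection{Properties of the cluster structure}

In this subsection $\sigma$ is an admissible signature.

\begin{cor}\label{cor:sym}
The variables of $R_\sigma$ are multi-homogeneous. Up to rescaling the variables, the cluster structure is preserved by cyclic shifts, by reversal of $\sigma$, and by interchanging vectors with covectors. If an admissible signature $\sigma'$ of size at least $3$ is obtained from $\sigma$ by deleting entries, then every cluster of $R_{\sigma'}$ lies in a cluster of $R_\sigma$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:main}, it suffices to prove the corresponding statements for $\mco$. A dihedral symmetry of the polygon takes $\xx_T$ to some $\xx_{T'}$ up to signs, so Lemma~\ref{lem:rigid} applies. The other statements follow from Proposition~\ref{prop:ambient}, Theorem~\ref{thm:FG}(c), and the remark on subpolygons.
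\end{proof}

Let $\psi_j$ be the operator on $\bigwedge V$ of exterior multiplication by $u_j$ if $j$ is black, and of contraction with $u_j$ if $j$ is white. For $0<q<d$, let $l\ge j$ be minimal with $\sigma_j+\dots+\sigma_l\equiv q$ modulo $d$, and put $\mcf_j^q=\psi_j\cdots\psi_{l-1}u_l$. Put $\mcf_j^0=1$. Up to signs, these are the components of Fu's flags \cite[\S3.1]{Fu}.

\begin{prop}\label{prop:special}
Fix a triangulation $T$. The irreducible factors of the nonzero invariants $\mcf_i^p\wedge\mcf_j^q\wedge\mcf_l^r$, over all triangles $(i,j,l)$ of $T$ and all $p+q+r=d$ with $p,q,r<d$, form a compatible set of variables of $R_\sigma$, up to scalars.
\end{prop}

\begin{proof}
For large $t$, the map $\theta_{t-1}\cdots\theta_1$ substitutes $\pm\mcf_j^q$ for every $A_j^q$. Apply Proposition~\ref{prop:descent}(a) with $X_1=\xx_T$.
\end{proof}

\begin{cor}\label{cor:compare}
Up to rescaling the variables, our structure is that of \cite{Scott} when $b=0$, and that of \cite{Fu} when $d$ is odd and $n>d^2$.
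\end{cor}

\begin{proof}
For $b=0$, the nonzero invariants $\mcf_1^k\wedge\mcf_t^{d-k}$ and $\mcf_t^1\wedge\mcf_{t+1}^{d-1}$ include, up to sign, the Pl\"ucker coordinates of the standard rectangles seed.

For Fu's initial seed with cut $(p,q)$, take the triangulation with edges $pt$ for $p<t\le q$ and $qt$ for $q<t\le p+n$. The formulas and factorization identities of \cite[\S4.2]{Fu} show that each of its variables divides a nonzero invariant $\mcf_i^k\wedge\mcf_j^{d-k}$ attached to an edge of this triangulation.

In both cases we have $\dim R_\sigma$ irreducible, algebraically independent elements. By Proposition~\ref{prop:special}, they form one of our clusters up to scalars. Apply Lemma~\ref{lem:rigid}.
\end{proof}

\subsection{Non-admissible signatures}

We now prove the remaining half of Theorem~\ref{thm:sharp}. Let $\sigma$ be a non-admissible signature with $\max(a,b)\ge d$. Then $a=b\ge d$, and $H_t$ takes $h$ values, where $2\le h<d$. Put $m=d-h+1\ge2$. After a cyclic shift we may assume that $H_t\le0$ for all $t$. In particular, $1$ is white.

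The obstruction comes from the monodromy $\Psi=\psi_1\psi_2\cdots\psi_n$. Let $\Psi_q$ be its restriction to $\bigwedge^qV$. Put $\alpha=\Psi_0\in R_\sigma$ and
\[
\chi(z)=\sum_qz^q\operatorname{tr}\Psi_q\in R_\sigma[z].
\]

We use some special points of $V^\sigma$. Split $[1,n]$ into at most $d$ classes, in each of which the colours alternate cyclically. Fix a basis $(e_c)$ of $V$, and for $j$ in the $c$-th class let $u_j$ be $e_c$ or $e_c^*$. Each class contributes to $\Psi$ the projection onto the basis extensors that omit $e_c$, if its last element is black, or that contain $e_c$, if its last element is white. Hence $\chi=\pm z^i(1+z)^l$ for some $i$, where $l$ is the number of unused basis vectors.

The \emph{level point} arises from classifying $j$ by $\min(H_{j-1},H_j)$. It has $h-1$ classes, each ending in a black element. There $\pm\Psi$ is the projection onto the exterior algebra of the $m$ unused vectors, and $\chi=\pm(1+z)^m$. Since $a\ge d$, we can split pairs of consecutive elements off these classes until there are $d$ classes. This gives a point where $\chi=\pm z^i$.

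\begin{lemma}\label{lem:mono}
Let $\uu$ be generic and put $M=\Psi_1/\alpha$. Then $\Psi_q=\alpha\bigwedge^qM$. The operator $M$ has rank $m$ and is invertible on its image. No positive power of a nonzero eigenvalue of $M$ lies in $K_\sigma$.
\end{lemma}

\begin{proof}
The level point shows that $\alpha\ne0$. For $S\in\operatorname{End}V$, a vector $u$ and a covector $\xi$ with $\xi(Su)\ne0$, we have
\[
\iota_\xi\bigl(({\textstyle\bigwedge}S)(u\wedge\omega)\bigr)=\xi(Su)\,({\textstyle\bigwedge}S')(\omega),\qquad S'v=Sv-\frac{\xi(Sv)}{\xi(Su)}\,Su .
\]
Our word is a balanced sequence of parentheses, with white opening and black closing. So the first claim follows by induction on its length.

The operator $\Psi_{m+1}$ passes through degree $m+h=d+1$, so it vanishes. Thus $M$ has rank at most $m$. By the level point, $\chi(z)=\alpha\det(1+zM)$ has degree $m$. This gives the second claim.

Next we show that $\chi$ is irreducible in $\C[V^\sigma][z]$. It is linear in each $u_j$, so in a factorization $\chi=\chi_1\chi_2$ each $u_j$ occurs in exactly one factor. If $u_j$ and $u_{j+1}$ occur in different factors, then $\chi$ has rank at most $1$ as a bilinear form in these two arguments. If they have the same colour, the form is alternating and nonzero, a contradiction. If they have different colours, take the level point, but let $u_j$ and $u_{j+1}$ range over the unused basis vectors and their duals. The off-diagonal values of the form vanish for weight reasons. The diagonal values are nonzero, as they come from special points of the kind above. So the rank is at least $m\ge2$, again a contradiction. Hence one factor lies in $\C[z]$. It divides both $(1+z)^m$ and $z^i$, so it is constant.

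The nonzero eigenvalues $\lambda_1,\dots,\lambda_m$ of $M$ are therefore distinct and conjugate over $K_\sigma$. If a positive power of one of them lies in $K_\sigma$, then all ratios $\lambda_i/\lambda_1$ are roots of unity. Then $e_q(\lambda)/e_1(\lambda)^q$ is constant for each elementary symmetric function $e_q$. Evaluating at the level point gives the constant $\binom mq/m^q$. This forces $\lambda_1=\dots=\lambda_m$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The admissible case is Theorem~\ref{thm:adapted}. For $\sigma$ as above, suppose that $X_1$ is the cluster of an adapted seed, and put $\yy=X_1\cap R_\sigma$. Let $\Theta=\theta_n\cdots\theta_1$. It fixes $R_\sigma$. For $q<m$, the degrees $q-H_j$ all lie in $[1,d-1]$, so $\Theta$ substitutes $\pm\Psi_qA_1^q$ for $A_1^q$.

Put $t=2n+1$ and let $\uu$ be generic. By Lemma~\ref{lem:transversal}, the proper nonzero members of $E_t$ are subspaces $Y^1\subset\dots\subset Y^{h-2}$, with $\dim Y^i=i$, and the hyperplane $Z=\ker u_1$. Put $Y^0=0$. The space $W=Z/Y^{h-2}$ has dimension $m$.

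On $\Phi_\uu$, the flag $A_1$ is a decorated flag of $Z$. In an irreducible representation, the invariants of a unipotent radical form an irreducible representation of the Levi factor. So by Proposition~\ref{prop:descent}(b), each $x\in X_t$ has on $\Phi_\uu$ the form
\[
x=\bar x(\bar A^1,\dots,\bar A^{m-1})\prod_{q=m}^{d-2}\bigl(Y^{d-1-q}\wedge A_1^q\bigr)^{e_q}.
\]
Here $\bar A^q$ is the image of $A_1^q$ in $\bigwedge^qW$, the wedges are taken in $Z$, and $e_q$ is the degree of $x$ in $A_1^q$. Let $X^\circ\subseteq X_t$ be the set of elements for which all these $e_q$ vanish.

The covectors span $V^*$, so some covector $u_i$ is nonzero on $\im M\subseteq Z$. Put
\[
w=\Theta^2\bigl(A_1^1\wedge A_i^{d-1}\bigr)=\pm\alpha^2\,u_i(M^2A_1^1).
\]
By Proposition~\ref{prop:descent}(a) and Lemma~\ref{lem:remove}, we have $w\in\C(X^\circ)$. As $X^\circ$ is part of a cluster, $w$ is a Laurent polynomial in $X^\circ$.

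We claim that $\Theta^lx\ne0$ for all $x\in X^\circ$ and $l\ge1$. Let $s\in[1,n]$ be the last index at which $H$ is minimal. Then $Y^{h-2}$ is represented by the extensor $\psi_1\psi_n\psi_{n-1}\cdots\psi_{s+1}(1)$. At the level point this is a nonzero product of used basis vectors, while $\im M$ is spanned by the unused ones. So for generic $\uu$, the space $\im M$ maps isomorphically onto $W$. Hence $M^l$ maps $Z$ onto $W$, and the claim follows.

Fix $x\in X^\circ$. By Proposition~\ref{prop:descent}(a), each $\Theta^lx$ is, up to sign, a monomial in a cluster containing $\yy$. All these functions depend only on $\uu$ and $A_1$, and they have the same degrees in $A_1^1,\dots,A_1^{d-2}$. So they span a finite-dimensional space over $\C(V^\sigma)$. They also span a finite-dimensional space over $K_\sigma$, because a shortest linear relation, normalized to have one coefficient $1$, is $G$-invariant.

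Now $K_\sigma=\C(\yy)$. Apply Theorem~\ref{thm:known}(a) and (b) to the seed in which $\yy$ is frozen. They show that two of the $\Theta^lx$ differ by a factor from $K_\sigma$. Since $X^\circ$ is finite, there are $l\ge1$ and an even $p\ge2$ such that
\[
\Theta^{l+p}x\in K_\sigma^\times\cdot\Theta^lx\qquad\text{for all }x\in X^\circ .
\]
So $\Theta^lw$ is a sum of eigenvectors of $\Theta^p$ with eigenvalues in $K_\sigma$. It is therefore annihilated by $\rho(\Theta^p)$, for a nonzero polynomial $\rho$ that splits over $K_\sigma$. This says that $u_i\circ\rho(\alpha^pM^p)\circ M^{l+2}$ vanishes on $Z$. Hence $\rho(\alpha^pM^p)$ is singular on $\im M$, and the $p$-th power of some nonzero eigenvalue of $M$ lies in $K_\sigma$. This contradicts Lemma~\ref{lem:mono}.
\end{proof}

\subsection{Open questions}

Theorem~\ref{thm:sharp} concerns structures inherited from $\mco$ for the given ordering. The underlying ring $R_{a,a}(V)$ still has the cluster structures that come from admissible orderings. We do not know whether a non-admissible ordering gives a generalized cluster algebra, with exchange polynomials built from the coefficients of $\chi$.

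In Theorem~\ref{thm:ext}, we do not know when $R_\sigma$ is generated by its variables. Fu's conjecture is stated for the full spaces $\bigwedge^{\sigma_j}V$. Our method says nothing about non-decomposable extensors.

\end{document}
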